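\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\kbar}{\overline{\mathbb{F}}_p}
\newcommand{\Sp}{\Omega_p}
\newcommand{\Sq}{\Omega_q}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\vh}{{\bf h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title[Value sets of polynomials to arbitrary moduli]
{Sharp Poisson statistics for value sets of polynomials to arbitrary moduli}
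\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $s_q$ be the mean spacing between the values of an integer
polynomial $f$ modulo $q$. Kurlberg proved that the spacings become
Poissonian when $s_q\to\infty$ through square free $q$. We prove this
for all $q$, and determine the error in the $k$-level correlations. It
is $O(s_q^{-1+\eps})$ apart from an explicit term, which cannot be
omitted, coming from critical values of $f$ that differ by an integer.
For square free $q$ this term is $O(s_q^{-c})$ with an absolute
exponent $c>0$. For general $q$ it can be as large as $s_q^{-1/3}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $f\in\Z[x]$ of degree $n\ge2$. For a positive integer $q$, write
$\Sq\subset\Z/q\Z$ for the set of values of $f$, and $s_q:=q/|\Sq|$ for
their mean spacing. Our aim is to show that the elements of $\Sq$ are
spaced like the points of a Poisson process whenever $s_q$ is large,
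however $q$ factors, and to find the exact rate at which the
correlation functions converge.

For $\vh=(h_1,\dots,h_{k-1})\in\Z^{k-1}$, let $N_k(\vh,q)$ count the
$t\in\Sq$ such that $t+h_i\in\Sq$ for all $i$. The \emph{$k$-level
correlation} of $X\subset\R^{k-1}$ is
$$
R_k(X,q):=\frac1{|\Sq|}\sum_{\vh\in s_qX\cap\Z^{k-1}}N_k(\vh,q).
$$
The \emph{walls} are the hyperplanes $x_i=x_j$, $0\le i<j\le k-1$, where
$x_0=0$. We call $X$ \emph{admissible} if it is bounded, convex and
disjoint from the walls. Poisson statistics amount to
$R_k(X,q)\to\vol(X)$ for all admissible $X$.

The subject begins with Davenport's work \cite{Dav} on squares modulo a
prime. For $f=x^2$ and $q$ square free, Kurlberg and Rudnick \cite{KR}
obtained $R_k(X,q)=\vol(X)+O(s_q^{-1/2+\eps})$, with the better error
$O(s_q^{-1+\eps})$ when $k=2$. Kurlberg \cite{K2} treated squares to
arbitrary moduli, with error $O(\exp(-K\sqrt{\omega(q)}))$. Granville
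and Kurlberg \cite{GK} handled powers and Morse polynomials (those with
$n-1$ distinct critical values) for square free $q$. Finally, Kurlberg
\cite[Theorem~3]{K} showed that for every $f$, and $q$ square free,
\begin{equation}\label{eq:kurlberg}
R_k(X,q)=\vol(X)+O\bigl(s_q^{-1/2+o(1)}+C_0^{\omega(q)(1-o(1))}\bigr).
\end{equation}
Here $C_0<1$ is an unspecified constant depending on $f$, and primes
with $s_p=1$ are first removed from $q$.

Let $\CC\subset\overline\Q$ be the set of critical values of $f$, and
$\CC_p\subset\kbar$ that of $f$ modulo $p$. If $h\in\CC_p-\CC_p$, the
conditions $t\in\Sp$ and $t+h\in\Sp$ need not be independent. The last
term of \eqref{eq:kurlberg} comes from the bound
$N_2(h,p)\le C_0\,p/s_p+O(\sqrt p)$ for such $h\ne0$. Our first result
replaces this by bounds whose main terms depend on $f$ only through
$s_p$.

\begin{thm}\label{thm:local}
There is an absolute constant $c>0$ such that the following holds. Let
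$p>n$ be a prime not dividing the leading coefficient of $f$, and let
$h\not\equiv0\bmod p$. Then
\begin{enumerate}
\item[(a)] $N_2(h,p)\le 12\,p/s_p^{2}+O_n(\sqrt p)$;
\item[(b)] $N_2(h,p)\le p/s_p^{1+c}+O_n(\sqrt p)$;
\item[(c)] $N_2(h,p)\le p/s_p^{3/2}+O_n(\sqrt p)$, provided that $\CC_p$
contains no three elements $b-h,b,b+h$.
\end{enumerate}
\end{thm}

Prime powers are controlled by the following fact, which for $f=x^2$ is
implicit in \cite{K2}.

\begin{prop}\label{prop:boundary}
For every prime $p$ and every $j\ge0$, at most $O_f(1)$ cosets of
$p^j\Z_p$ in $\Z_p$ meet both $f(\Z_p)$ and its complement.
\end{prop}

Put $\DD:=(\CC-\CC)\cap\Z$, a finite set, and
$$
\kappa_q:=\sum_{r\in\DD,\ r>0}\frac{N_2(r,q)}{|\Sq|}.
$$
We can now state our main result. Implied constants may depend on $f$,
$k$, $X$ and $\eps$.

\begin{thm}\label{thm:main}
Let $k\ge2$, $\eps>0$, and let $X\subset\R^{k-1}$ be admissible. For
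every positive integer $q$,
\begin{equation}\label{eq:upper}
R_k(X,q)=\vol(X)+O\bigl(s_q^{-1+\eps}+\kappa_q\bigr).
\end{equation}
If the closure of $X$ is disjoint from the walls, the term $\kappa_q$
may be omitted. On the other hand, for
$X=\{0<x_1<\dots<x_{k-1}<1\}$ and every $q$,
\begin{equation}\label{eq:lower}
R_k(X,q)\ge\vol(X)+\frac{\kappa_q}{(k-2)!}-O\bigl(s_q^{-1+\eps}\bigr).
\end{equation}
\end{thm}

The exponent $-1$ is also best possible. Indeed, let
$X_y=[1,y]\times[3,4]\times[5,6]\times\cdots$ for $1\le y\le2$. Then
$\vol(X_y)=y-1$, while $R_k(X_y,q)$ is constant on intervals of length
$1/s_q$. So the error is below $\eta/s_q$ only on a set of $y$ of
measure $O(\eta)$. By Fatou's lemma, along any sequence of moduli it
fails to be $o(1/s_q)$ for almost every $y$.

Let $\theta(f)$ be the supremum of the $\theta\le1$ such that
$\kappa_q\ll s_q^{-\theta}$ for all $q$, and define
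$\theta^*(f)\ge\theta(f)$ in the same way using only square free $q$.
By Theorem~\ref{thm:main},
$$
R_k(X,q)=\vol(X)+O\bigl(s_q^{-\theta(f)+\eps}\bigr),
$$
and for each $f$ and each $k$ no larger exponent is valid for all
admissible $X$. The same is true of $\theta^*(f)$ for square free $q$.

\begin{thm}\label{thm:exponent}
Let $m$ be the greatest length of an arithmetic progression in $\CC$
whose difference is a nonzero integer.
\begin{enumerate}
\item[(a)] For every $f$ we have $\theta^*(f)\ge c$ and
$\theta(f)\ge\min(c,1/m)$, where $c>0$ is absolute.
\item[(b)] If $m=1$, or if $f$ is Morse, then $\theta(f)=1$.
\item[(c)] If $m=2$, then $\theta(f)\ge1/2$. For the Chebyshev
polynomial given by $T_n(z+z^{-1})=z^n+z^{-n}$, with $n\ge4$ even, we
have $m=2$ and
$$
\theta(T_n)=\theta^*(T_n)=\frac{\log2}{\log(4n/(n+2))},
$$
which tends to $1/2$ as $n\to\infty$.
\item[(d)] For $f=(1-2(x^3+1)^3)^3$ we have $m=3$ and $\theta(f)=1/3$.
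\end{enumerate}
\end{thm}

Thus the bound $O(s_q^{-1/2+\eps})$ is false for general $f$ and $q$.
For square free $q$, the best exponent valid for all $f$ lies in
$[c,1/2]$. We expect it to be $1/2$, but have not proved
$\theta^*(f)\ge1/2$ in general when $m\ge3$.

Since $\theta(f)>0$, the usual passage from correlations to spacings
\cite[Appendix~A]{KR} gives:

\begin{thm}\label{thm:spacings}
Let $q$ run through any sequence of positive integers with
$s_q\to\infty$. For every $k\ge1$, the joint distribution of $k$
consecutive gaps in $\Sq$, divided by $s_q$, converges to that of $k$
independent exponential variables of mean one.
\end{thm}

\subsection{Remarks on the mean spacing}
Wan \cite{Wan} proved that if $f$ does not permute $\fp$, then
\begin{equation}\label{eq:wan}
|\Sp|\le p-(p-1)/n.
\end{equation}
So only $O(\log 2s_q)$ such primes divide $q$. When $q$ is square free
the other primes play no role. In general they do: if $f=x^3$ and $q$
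is the product of $p^2$ over the primes $p\le z$ with $p\equiv2\bmod3$,
then $s_q\asymp(\log\log q)^{1/2}$. Here $\Sq$ resembles the set of
reduced residues, whose spacings were found by Hooley \cite{Hoo}.
Theorem~\ref{thm:main} covers every mixture of the two kinds of primes,
and the second kind is responsible for Theorem~\ref{thm:exponent}(d).

\subsection{Related results}
We describe value sets by a Frobenius coset, following Cohen
\cite{Coh}, and deduce independence from disjoint ramification as in
\cite{K}. The expansion over divisors of $q$ comes from \cite{KR,GK,K}.
We estimate its terms one variable at a time by the
P\'olya--Vinogradov method. Fourier expansions of similar sets were
used by Montgomery and Vaughan \cite{MV} and by Aryan \cite{Ary}.

The exponent $3/2$ in Theorem~\ref{thm:local}(c) also occurs for
one-dependent processes: Gandolfi, Keane and de Valk \cite{GKV},
following Katz \cite{Kat}, bound their two-point function by
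$\delta^{3/2}$ when the density $\delta$ is at least $1/2$. We need it
for all densities. Theorem~\ref{thm:local}(b) uses M\"uller's list
\cite{Mul} of primitive monodromy groups, and hence the classification
of finite simple groups. Theorem~\ref{thm:main} does not.

\section{Proof of Theorem~\ref{thm:local}}

\subsection{Monodromy and translation}
Let $L$ be the splitting field over $\fp(t)$ of all the polynomials
$f(x)-t-h$, $h\in\fp$, and let $U_h$ be the set of roots of
$f(x)-t-h$. Put $\Gamma^a=\gal(L/\fp(t))$. Let $\Gamma$ be the normal
subgroup fixing the constants, and $\Gamma^*$ its coset acting on them
by $x\mapsto x^p$. We write $\E$, $\langle\,,\rangle$ and $\|\cdot\|$
for the mean, inner product and $L^2$ norm with respect to the uniform
probability measure on $\Gamma^*$. If $\Gamma^a$ acts on a set and
$\Gamma$ is transitive on it, then the elements of $\Gamma^*$ have one
fixed point on average.

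Let $A_h$ be the indicator function of the $\sigma\in\Gamma^*$ having a
fixed point in $U_h$. The Chebotarev density theorem
\cite[Proposition~5.16]{FJ}, applied to the subfield generated by
$U_0,U_{h_1},\dots,U_{h_{k-1}}$, which has bounded degree and genus,
gives
\begin{equation}\label{eq:cheb}
N_k(\vh,p)/p=\E(A_0A_{h_1}\cdots A_{h_{k-1}})+O_{n,k}(p^{-1/2}).
\end{equation}

For $b\in\kbar$ put $\iota_b=1-|f^{-1}(b)|/n$, and write
$\iota(S)=\sum_{b\in S}\iota_b$. Counting the zeros of $f'$ gives
$\iota(\kbar)=1-1/n$. As $|\Gamma|$ is prime to $p$, Grothendieck's
theorem \cite[XIII, 2.12]{SGA} lets us choose generators $\gamma_b$ of
inertia groups over the points $t=b$, $b\in\kbar$, which together
generate $\Gamma$. On $U_h$ the element $\gamma_b$ has $|f^{-1}(b+h)|$
cycles. So it is a product of $n\iota_{b+h}$ transpositions, and it
moves at most $2n\iota_{b+h}$ points. An inertia generator
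$\gamma_\infty$ at infinity acts as an $n$-cycle on each $U_h$. In
particular the $\Gamma$-set $U_h$ has at most one quotient of any given
size.

For a normal subgroup $J$ of $\Gamma$, let
$\br(J)=\{b\in\kbar:\gamma_b\notin J\}$. This is empty only if
$J=\Gamma$. If $J_h$ is the kernel of the action of $\Gamma$ on $U_h$,
then $\br(J_h)=\CC_p-h$. Let $\E_J$ denote averaging over the cosets of
$J$ in $\Gamma^*$. For normal $J,J'$, a $J$-invariant function and a
$J'$-invariant function are independent on each coset of $JJ'$, and
$\br(JJ')\subset\br(J)\cap\br(J')$. Hence, for $\HH\subset\fp$,
\begin{equation}\label{eq:indep}
A_h\text{ is independent of }\prod_{h'\in\HH}A_{h'}
\quad\text{if } h\notin\HH+\CC_p-\CC_p .
\end{equation}

For the rest of this section fix $h\ne0$, and put
$$
A=A_0,\quad B=A_h,\quad \delta=\E A=\E B,\quad
\delta(h)=\langle A,B\rangle .
$$
By \eqref{eq:cheb}, it suffices to bound $\delta(h)$ by $12\delta^2$,
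$\delta^{1+c}$ and $\delta^{3/2}$ respectively. Note that
\begin{equation}\label{eq:project}
\delta(h)=\langle\E_{J_0J_h}A,\E_{J_0J_h}B\rangle .
\end{equation}
Extend $t\mapsto t+h$ to an automorphism $\tau$ of $L$ fixing the
constants. Then $\tau U_0=U_h$. Conjugation by $\tau$ preserves
$\Gamma$ and $\Gamma^*$, carries $A$ to $B$, and satisfies
$\br(\tau J\tau^{-1})=\br(J)-h$.

The second part of the next lemma expresses the absolute irreducibility
of $f(x)-f(y)-h$, which is also used in \cite{K}. The descent in its
proof is due to Fried \cite{Fri}.

\begin{lem}\label{lem:kernels}
A nontrivial quotient of the $\Gamma$-set $U_0$ and a nontrivial
quotient of $U_h$ never have the same kernel. Moreover $\Gamma$ is
transitive on $U_0\times U_h$, and $\delta(h)\ge n^{-2}$.
\end{lem}

\begin{proof}
Suppose that such quotients $W,W'$ have the same kernel $J$. Then $|W|$
and $|W'|$ both equal the order of $\gamma_\infty$ modulo $J$. Thus
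$W'=\tau W$ and $J=\tau J\tau^{-1}$. The nonempty set
$\br(J)\subset\CC_p$ is then invariant under translation by $h$, which
is impossible since $|\CC_p|<p$.

Now start from $(W,W')=(U_0,U_h)$. Dividing one of the two sets by the
kernel of the other does not change the number of orbits on
$W\times W'$. After finitely many such steps the kernels agree, so both
sets are points. This proves transitivity. The mean number of fixed
points on $U_0\times U_h$ is therefore $1$, and it is at most
$n^2\delta(h)$.
\end{proof}

For $S\subset\kbar$ let $\Gamma_S=\langle\gamma_b:b\in S\rangle$, and
define a self-adjoint operator on $L^2(\Gamma^*)$ by
$$
P_S\phi(\sigma)=\frac1{|\Gamma||\Gamma_S|}
\sum_{g\in\Gamma}\sum_{\gamma\in\Gamma_S}\phi(g\gamma g^{-1}\sigma).
$$
Part (ii) below is an analogue of the Efron--Stein inequality.

\begin{lem}\label{lem:operators}
{\rm(i)} Pointwise, $P_SA\ge(1-\iota(S))A$ and
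$P_SB\ge(1-\iota(S+h))B$.

{\rm(ii)} If the sets $S_i$ partition $\kbar$, then the operator
$\sum_i(1-P_{S_i})-(1-\E)$ is positive semidefinite.
\end{lem}

\begin{proof}
(i) If $\sigma$ fixes $x\in U_0$, then so does $g\gamma g^{-1}\sigma$
whenever $\gamma$ fixes $g^{-1}x$. By Burnside's lemma, the probability
of this is $1/n$ times the number of orbits of $\Gamma_S$ on $U_0$.
That number is at least $n-n\iota(S)$, because $\Gamma_S$ acts through
a subgroup of a group generated by $n\iota(S)$ transpositions. The same
argument applies to $B$.

(ii) Decompose $L^2(\Gamma^*)$ under left translation by $\Gamma$. By
Schur's lemma, $P_S$ acts on the isotypic component of an irreducible
representation $\rho$ as the scalar $\dim\rho^{\Gamma_S}/\dim\rho$. If
$\rho\ne1$, the spaces $\rho^{\Gamma_{S_i}}$ have zero intersection, so
their codimensions add up to at least $\dim\rho$. On constants the
operator vanishes.
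\end{proof}

\subsection{The bound $12\delta^2$}
Part (a) follows from the next two lemmas.

\begin{lem}\label{lem:heavy}
We have $\delta(h)\le2\delta^2/\max_b\iota_b$.
\end{lem}

\begin{proof}
Let $S=\{b:\iota_b\le\iota_{b+h}\}$ and let $S'$ be its complement. By
Lemma~\ref{lem:operators}, the operator $D=1+\E-P_S-P_{S'}$ is positive
semidefinite, and
$$
\langle DA,A\rangle\le\delta+\delta^2-(2-\iota(S)-\iota(S'))\delta
\le\delta^2 .
$$
Likewise $\langle DB,B\rangle\le\delta^2$, so
$\langle DA,B\rangle\ge-\delta^2$ by Cauchy--Schwarz. On the other hand
$$
\langle DA,B\rangle
=\delta(h)+\delta^2-\langle P_SA,B\rangle-\langle A,P_{S'}B\rangle
\le\delta^2-\Delta\,\delta(h),
$$
where
$$
\Delta=1-\sum_b\min(\iota_b,\iota_{b+h})
\ge\sum_b\max(\iota_b-\iota_{b+h},0).
$$
For each $b$ the sequence $\iota_b,\iota_{b+h},\iota_{b+2h},\dots$
reaches $0$ within one period. Hence $\Delta\ge\max_b\iota_b$.
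\end{proof}

\begin{lem}\label{lem:light}
If $\iota_b<1/6$ for all $b$, then $\delta(h)\le\frac85\delta^2$.
\end{lem}

\begin{proof}
We first show that $J_h$ is transitive on $U_0$ and $J_0$ is transitive
on $U_h$. If not, $J_0J_h$ acts trivially on some nontrivial quotient
$W$ of $U_0$ or of $U_h$. Choose $W$ so that its kernel $J$ has maximal
order. We may assume that $W$ is primitive and, by symmetry, that it is
a quotient of $U_0$. If $U_h/J$ were nontrivial, its kernel would be
$J$ by maximality, contradicting Lemma~\ref{lem:kernels}. So $J$ is
transitive on $U_h$.

We now use the commutator argument of Jordan and Bochert. Choose
$g\in\Gamma\setminus J$ whose support on $U_h$ is as small as possible.
It is nonempty since $J_h\subset J$. Each $\gamma_b$ moves fewer than
$n/3$ points, so by averaging it has a $J$-conjugate $\gamma$ with
$|\supp\gamma\cap\supp g|<|\supp g|/3$. Since
$|\supp[g,\gamma]|\le3|\supp\gamma\cap\supp g|$, minimality gives
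$[g,\gamma]\in J$. Thus the primitive group $\Gamma/J$ has nontrivial
centre, and so it is regular on $W$. Any $\gamma_b\notin J$ then has no
fixed point on $W$, and hence none on $U_0$. This is a contradiction.

Put $a=\E_{J_0J_h}A=\E_{J_h}A$. Let $C$ be a conjugate of
$\langle\gamma_b\rangle$ and let $\gamma\in C$. Then $a(\gamma\sigma)$
is the mean of $A(g\gamma g^{-1}\sigma')$ over $g\in J_h$ and
$\sigma'\in J_h\sigma$. By transitivity, a given fixed point of
$\sigma'$ is fixed by $g\gamma g^{-1}$ with probability at least
$1-2\iota_b$. Therefore $a(\gamma\sigma)\ge(1-2\iota_b)a(\sigma)$.

So if $y$ is the maximum of $a$ on a coset $C\sigma$, its values there
lie in $[(1-2\iota_b)y,y]$. Their variance is at most $\iota_b^2y^2$,
and their mean square is at least $\frac49y^2$. Averaging over $C$ and
$\sigma$ gives
$\langle(1-P_{\{b\}})a,a\rangle\le\frac94\iota_b^2\|a\|^2$. By
Lemma~\ref{lem:operators}(ii),
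$$
\|a\|^2-\delta^2\le\frac94\sum_b\iota_b^2\,\|a\|^2\le\frac38\|a\|^2 .
$$
Hence $\|a\|^2\le\frac85\delta^2$. The same bound holds for
$\E_{J_0J_h}B$, and \eqref{eq:project} completes the proof.
\end{proof}

\subsection{The bound $\delta^{1+c}$}
Part (a) is of no use when $\delta$ is large. In that range we show
that $A$ has a large Fourier coefficient. For $\phi\in L^2(\Gamma^*)$
let $\phi_\rho$ be its $\rho$-isotypic component, and put
$\|\phi\|_*=\sum_\rho\|\phi_\rho\|$.

\begin{lem}\label{lem:integral}
If $\phi$ is the restriction to $\Gamma^*$ of an integer valued virtual
character of $\Gamma^a$, then $\|\phi\|_*\le\|\phi\|^2$.
\end{lem}

\begin{proof}
The coset $\Gamma^*$ generates $\Gamma^a/\Gamma$. By Clifford theory,
an irreducible character of $\Gamma^a$ vanishes on $\Gamma^*$ unless it
remains irreducible on $\Gamma$. In that case it gives a unit vector in
one isotypic component, and this vector is determined by the component
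up to a root of unity. So $\|\phi_\rho\|^2=|z_\rho|^2$ with cyclotomic
integers $z_\rho$, and $\sum_\rho|z_\rho|^2=\|\phi\|^2$ is rational. If
$z_\rho\ne0$, the conjugates of $|z_\rho|^2$ are positive with product
at least $1$, so their mean is at least $1$. Thus at most $\|\phi\|^2$
of the $z_\rho$ are nonzero, and Cauchy--Schwarz applies.
\end{proof}

\begin{lem}\label{lem:coefficient}
If $\delta<1$, then $\|A_\rho\|\ge c_1\delta$ for some $\rho\ne1$,
where $c_1>0$ is absolute.
\end{lem}

\begin{proof}
It is enough to find a real function $\phi$ with
$\E\phi\ge c_1\|\phi\|_*>0$ and $\phi\le0$ wherever $A=1$, for then
$$
0\ge\langle A,\phi\rangle
\ge\delta\,\E\phi-\|\phi\|_*\max_{\rho\ne1}\|A_\rho\| .
$$
Take a maximal chain of quotients of the $\Gamma$-set $U_0$. Its
members are $\Gamma^a$-sets, since they are determined by their sizes.
Let $W$ be the smallest member on which some element of $\Gamma^*$ has
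no fixed point, and let $W'$ be the next smaller one. Every
$\sigma\in\Gamma^*$ has a fixed point on $W'$, and hence exactly one,
since the mean number is one.

Let $M(\sigma)$ be the number of fixed points on $W$, so that $M\ge1$
wherever $A=1$. Fix $u\in W'$, and let $G\subset S_d$ be the primitive
group induced by the stabilizer of $u$ in $\Gamma$ on the $d$ points of
$W$ over $u$. Then $M$ is distributed as the number of fixed points of
a random element of a coset $G^*$ of $G$ in its normalizer, and $G^*$
contains an element without fixed points.

By L\"uroth's theorem, $G$ is the geometric monodromy group of a
polynomial of degree $d<p$. By Grothendieck's theorem and Riemann's
existence theorem, it is also that of an indecomposable complex
polynomial. By \cite{Mul}, one of the following three cases occurs.

\emph{The case $d\le31$.} Take $\phi=\prod_{j=1}^d(j-M)$. Then
$\E\phi\ge d!/|G|\ge1$, and $\|\phi\|_*\le(31!)^2$ by
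Lemma~\ref{lem:integral}.

\emph{The case $d>31$, with $G$ alternating or symmetric.} Take
$\phi=(1-M)(2-M)(3-M)$. Since $G$ is $6$-transitive, the first six
moments of $M$ are the Bell numbers $1,2,5,15,52,203$. So $\E\phi=2$,
and $\|\phi\|_*\le\|\phi\|^2$ is absolutely bounded.

\emph{The case $d>31$ prime, with $G$ cyclic or dihedral.} The
normalizer of $G$ is the affine group of $\Z/d\Z$, and its elements
without fixed points are translations. So $G^*=G$. Let $i\le2$ be the
index of the translations in $G$. Let $M'$ be the permutation character
of $\Gamma^a$ on the cosets of the subgroup which fixes $u$ and acts
over $u$ by translations. For $\sigma\in\Gamma^*$, we have
$M'(\sigma)=i$ if $\sigma$ acts by a translation over its fixed point
in $W'$, and $M'(\sigma)=0$ otherwise. Take $\phi=M'/i-M/d$. A
translation with a fixed point is the identity, so $\phi\le0$ when
$M\ge1$. Also $\E\phi=1/i-1/d\ge1/4$, and
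$\|\phi\|_*\le\|M'\|^2/i+\|M\|^2/d\le2$.
\end{proof}

To prove (b) we may assume $\delta<1$. Put $x_\rho=\|A_\rho\|$.
Conjugation by $\tau$ permutes the irreducible representations of
$\Gamma$, and $\|B_{\tau\rho}\|=x_\rho$. If $x_\rho\ne0$, then
$\br(\ker\rho)\subset\CC_p$. So for $\rho\ne1$ the sequence
$x_\rho,x_{\tau\rho},x_{\tau^2\rho},\dots$ reaches $0$, and
$$
x_\rho^2\le\sum_{\rho'}|x_{\rho'}^2-x_{\tau\rho'}^2|
\le2\|A\|\Bigl(\sum_{\rho'}(x_{\rho'}-x_{\tau\rho'})^2\Bigr)^{1/2}
\le2\|A\|\,\|A-B\| .
$$
Since $\|A-B\|^2=2(\delta-\delta(h))$, Lemma~\ref{lem:coefficient}
gives $\delta(h)\le\delta(1-c_1^4\delta^2/8)$. Choose $0<c\le1/2$ with
$144^{-c}\ge1-c_1^4/(8\cdot144^2)$. Then $\delta(h)\le\delta^{1+c}$ for
$\delta\ge1/144$. For smaller $\delta$ we have
$\delta(h)\le12\delta^2\le\delta^{3/2}$.

\subsection{The bound $\delta^{3/2}$}
Under the hypothesis of (c), the subsets $S=\CC_p\cap(\CC_p-h)$ and
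$S'=S+h$ of $\CC_p$ are disjoint. Let $J,J'$ be the smallest normal
subgroups with $\br(J)\subset S$ and $\br(J')\subset S'$. Then
$JJ'=\Gamma$, $J=\tau J'\tau^{-1}$ and $J\subset J_0J_h$. With
$a=\E_JA$ and $a'=\E_{J'}A$, equation \eqref{eq:project} gives
$$
\delta(h)\le\|\E_JA\|\,\|\E_JB\|=\|a\|\,\|a'\| .
$$
One of $\iota(S),\iota(S')$ is less than $1/2$. The rest of the
argument is symmetric, so say $\iota(S)<1/2$. As $J\Gamma_S=\Gamma$,
Lemma~\ref{lem:operators}(i) gives $\delta=\E_JP_SA\ge a/2$. Thus
$a=\delta(1+\phi)$ with $|\phi|\le1$ and $\E\phi=0$.

Let $\tilde\phi$ be an independent copy of $\phi$, and put $V=\E\phi^2$
and $Z=\E|\phi-\tilde\phi|$. From
$|\phi-\tilde\phi|\le1-\phi\tilde\phi$ and Cauchy--Schwarz,
$$
(2V)^2\le Z\,\E|\phi-\tilde\phi|^3
\le Z\,\E\bigl[(\phi-\tilde\phi)^2(1-\phi\tilde\phi)\bigr]=Z(2V+2V^2).
$$
Hence $1-Z/2\le1/(1+V)$.

The cosets $x=J\sigma$ and $y=J'\sigma$ of a random $\sigma\in\Gamma^*$
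are independent. Let $\alpha(x,y)\in[0,1]$ be the mean of $A$ on
$x\cap y$, and let $\tilde x$ be an independent copy of $x$. Then
$$
\|a'\|^2=\E\,\alpha(x,y)\alpha(\tilde x,y)
\le\E\min(a(x),a(\tilde x))=\delta(1-Z/2)\le\frac{\delta}{1+V}.
$$
Since $\|a\|^2=\delta^2(1+V)$, we obtain $\delta(h)^2\le\delta^3$.
\qed

\section{Proof of Proposition~\ref{prop:boundary}}

Regard $\CC$ as a subset of $\overline\Q_p$, with absolute value
$|\cdot|$. Let $a$ be the leading coefficient of $f$ and put
$\lambda=|n!\,a|$. We claim that if $t\in f(\Z_p)$ and $t'\in\Z_p$
satisfy $|t'-t|<\lambda^2\dist(t,\CC)$, then $t'\in f(\Z_p)$.

Write $t=f(x)$ and $f(x+z)=t+\sum_{i=1}^nc_iz^i$. As $t\notin\CC$, the
distance $r$ from $x$ to the nearest zero of $f'$ is positive. Also
$r\le1/\lambda$, because $na\xi$ is integral for each zero $\xi$. From
$f'(x+z)=c_1\prod_\xi(1-z/(\xi-x))$ we get
$$
|c_i|\le\lambda^{-1}|c_1|r^{1-i}.
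$$
Evaluating $f$ at the nearest zero gives
$\dist(t,\CC)\le\lambda^{-1}|c_1|r$. So $z_0=(t'-t)/c_1$ satisfies
$|z_0|<\lambda r\le1$. We have $f(x+z_0y)=t'$ as soon as
$$
y+\sum_{i\ge2}(c_i/c_1)z_0^{i-1}y^i=1 .
$$
The coefficients in the sum lie in $p\Z_p$, so Hensel's lemma gives a
solution $y\in\Z_p$. This proves the claim.

It follows that a coset of $p^j\Z_p$ which meets both $f(\Z_p)$ and its
complement lies within $\lambda^{-2}p^{-j}$ of a critical value. There
are at most $(n-1)\lambda^{-2}\le(n-1)(n!\,a)^2$ such cosets. \qed

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Local densities}
Write $s=s_q$. For $p^e\,\|\,q$ put $\Omega^{(p)}=f(\Z_p)+p^e\Z_p$. For
a finite set $\HH\subset\Z_p$, let $\nu_p(\HH)$ be the Haar measure of
$$
\Omega^{(p)}_\HH=\{t\in\Z_p:t+\HH\subset\Omega^{(p)}\},
$$
and put $\nu_p=\nu_p(\{0\})$. For $\HH\subset\Z$ let
$\nu(\HH)=\prod_{p|q}\nu_p(\HH)$. Then $\prod_{p|q}\nu_p=1/s$ and
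\begin{equation}\label{eq:Rk}
R_k(X,q)=s\sum_{\vh\in sX\cap\Z^{k-1}}\nu(\{0,h_1,\dots,h_{k-1}\}).
\end{equation}
A coset of $p^j\Z_p$ meeting both $\Omega^{(p)}$ and its complement
does the same for $f(\Z_p)$. So Proposition~\ref{prop:boundary} holds
for the sets $\Omega^{(p)}_\HH$ with $|\HH|\le k+1$, uniformly in $e$.
In particular each of them agrees, outside $O(1)$ classes modulo $p$,
with the set obtained for $e=1$. Since $|\Sp|\ge p/n$ and $f(\Z_p)$ has
positive measure, $\nu_p\gg1$ for all $p$.

Let $p_0$ be large in terms of $f$ and $k$. Call $p$ \emph{permuting}
if $p>p_0$ and $f$ permutes $\fp$. Put $\lambda_p=1/p$ for permuting
$p$, and $\lambda_p=1$ otherwise. By \eqref{eq:wan}, only $O(\log2s)$
primes dividing $q$ have $\lambda_p=1$. Hence for fixed $C,\eta>0$,
\begin{equation}\label{eq:product}
\prod_{p|q}(1+C\lambda_pp^{-\eta})\ll s^\eps .
\end{equation}

For permuting $p$ the set $\Omega^{(p)}$ is easily described. If $e=1$,
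it is $\Z_p$. If $e\ge2$, put
$$
\BB_p=\{f(x):x\in\fp,\ f'(x)=0\}\subset\CC_p .
$$
By Hensel's lemma, $\Omega^{(p)}$ contains every class modulo $p$
outside $\BB_p$. A class in $\BB_p$ has a unique preimage modulo $p$,
at which $f'$ vanishes, so it meets $\Omega^{(p)}$ inside a single
class modulo $p^2$.

Fix a nonzero $P\in\Z[T]$ whose set of zeros is $\CC-\CC$, and such
that $p\,|\,P(h)$ whenever $p\le p_0$ or $h\bmod p\in\CC_p-\CC_p$. A
suitable multiple of $\prod(T-f(\xi)+f(\xi'))$, taken over all pairs of
zeros of $f'$, will do.

\begin{lem}\label{lem:densities}
Let $p\,|\,q$ and $\HH\subset\Z$ with $1\le|\HH|\le k$. For $h\in\Z_p$
put $g_p(h)=\nu_p(\HH\cup\{h\})$. The mean of $g_p$ is
$\nu_p(\HH)\nu_p$, and the following hold.
\begin{enumerate}
\item[(i)] If $h\equiv\tilde h\bmod p^j$, then
$g_p(h)-g_p(\tilde h)\ll p^{-j}$.
\item[(ii)] If $p\nmid P(h-h')$ for all $h'\in\HH$, then
$$
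g_p(h)=\nu_p(\HH)\nu_p+O(\lambda_pp^{-1/2}).
$$
If moreover $p$ is permuting, $g_p$ is constant on $h+p\Z_p$.
\item[(iii)] For $j\ge1$ and $p\nmid a$, the Fourier coefficient
$\hat g_p(a/p^j)$ is $O(\lambda_pp^{-j})$. It is also
$O(\nu_p(\HH)p^{1-j})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ and $F_\HH$ be the indicator functions of $\Omega^{(p)}$ and
$\Omega^{(p)}_\HH$, so that $g_p(h)=\int F_\HH(t)F(t+h)\,dt$. This
gives the mean, and (i) follows from Proposition~\ref{prop:boundary}.

For $p$ not permuting, (ii) follows from \eqref{eq:cheb} and
\eqref{eq:indep}. For $p$ permuting, $1-F_\HH(t)$ and $1-F(t+h)$ are
supported on disjoint sets of $O(1)$ classes modulo $p$. So on all of
$h+p\Z_p$ we have
$g_p=\nu_p(\HH)+\nu_p-1=\nu_p(\HH)\nu_p+O(p^{-2})$.

For (iii) we use $|\hat g_p|=|\hat F_\HH||\hat F|$. A character of
order $p^j$ has integral zero on each coset of $p^{j-1}\Z_p$. By
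Proposition~\ref{prop:boundary}, both factors are therefore
$O(p^{1-j})$ at $a/p^j$. As $|\hat F_\HH|\le\nu_p(\HH)$, this gives the
second bound. It also gives the first when $j\ge3$, when $p\le p_0$,
and when $j=2$ and $p$ is not permuting. If $p$ is permuting, the
description of $\Omega^{(p)}$ shows that $\hat F(a/p^2)\ll p^{-2}$, and
that both factors are $O(1/p)$ at $a/p$.

It remains to show that $\hat F_\HH(a/p)\ll p^{-1/2}$ for $p>p_0$; the
case $\HH=\{0\}$ then covers $F$. We may take $e=1$, at a cost of
$O(1/p)$. Then $F_\HH(t)$ is a polynomial, with bounded degree and
coefficients, in the numbers $|\{x\in\fp:f(x)=t+h'\}|$, $h'\in\HH$.
Each monomial counts the $\fp$-points over $t$ on a curve
$\{f(x_i)=t+h'_i\}$ of bounded degree. On every geometric component of
this curve, $t$ is a nonconstant function of degree less than $p$, so
it is not of the form $y^p-y$. Under this condition Bombieri's form of
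Weil's bound \cite[Theorem~6]{Bom} states that the sum of
$e^{2\pi iat/p}$ over the $\fp$-points of the curve is $O(\sqrt p)$.
\end{proof}

\subsection{Sums over generic tuples}
Fix $r\in\DD$, possibly $0$, and put $\HH_0=\{0,r\}$. Given integers
$h_1,\dots,h_l$ with $l\le k-1$, let
$\HH_i=\HH_0\cup\{h_1,\dots,h_i\}$ and
$$
D(h_1,\dots,h_l)=\prod_{i=1}^l\ \prod_{h'\in\HH_{i-1}}P(h_i-h').
$$
The tuple is \emph{generic} (for $r$) if $D\ne0$, and $\sum^*$ denotes
a sum over generic tuples. Let $H\ge\max(s,2)$. For a generic tuple in
$[-H,H]^l$ we have $1\le|D|\le H^{O(1)}$, so $C^{\omega(D)}\ll H^\eps$
for every fixed $C$. Put $W_l=\nu(\HH_0)s^{-l}$.

\begin{lem}\label{lem:interval}
Fix $K>0$. Let $(h_1,\dots,h_{l-1})\in[-H,H]^{l-1}$ be generic, and let
$I\subset[-H,H]$ be an interval of length $|I|$. Then
$$
\sideset{}{^*}\sum_{h_l\in I}\nu(\HH_l)
=\frac{|I|}{s}\,\nu(\HH_{l-1})+O(H^\eps W_l+H^{-K}).
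$$
\end{lem}

\begin{proof}
Only $O(1)$ values of $h_l$ are excluded. After splitting $I$ we may
thus assume that every integer $h_l\in I$ gives a generic tuple.

Take $\HH=\HH_{l-1}$ in Lemma~\ref{lem:densities}. Let $g_{p,j}$ be the
part of the Fourier series of $g_p$ given by the characters of order
$p^j$. Then $g_{p,0}=\nu_p(\HH)\nu_p$, and for $j\ge1$ the value
$g_{p,j}(h)$ is the mean of $g_p$ on $h+p^j\Z_p$ minus its mean on
$h+p^{j-1}\Z_p$. We have
$$
\nu(\HH\cup\{h\})=\sum_{d|q}G_d(h),\qquad
G_d=\prod_{p|q}g_{p,v_p(d)},\qquad G_1=\nu(\HH)/s .
$$
We split the sum at $d=H^T$, where $T$ is a large constant.

\emph{Large $d$.} Let $h\in I$ and $D=D(h_1,\dots,h_{l-1},h)$. By parts
(i) and (ii) of Lemma~\ref{lem:densities},
$$
\sum_{j\ge0}p^{j/4}|g_{p,j}(h)|\le
\begin{cases}
O(p^{1/4})&\text{if }p\,|\,D,\\
1+O(\lambda_pp^{-1/4})&\text{if }p\nmid D.
\end{cases}
$$
By \eqref{eq:product}, the product of these sums over $p\,|\,q$ is at
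most $H^{O(1)}$. So
$$
\sum_{h\in I}\ \sum_{d|q,\ d>H^T}|G_d(h)|\ll H^{O(1)-T/4}\ll H^{-K}
$$
for a suitable $T$, which we now fix.

\emph{Small $d$.} Put $w_p=\nu_p(\HH_0)\nu_p^{\,l}$, so that
$\prod_{p|q}w_p=W_l$. For all $p$ we have
$g_{p,0}\le\nu_p(\HH)\ll w_p$. For $p>p_0$ we have $w_p\gg1$, by
Lemma~\ref{lem:kernels}. Applying Lemma~\ref{lem:densities}(ii)
repeatedly gives
$$
g_{p,0}=w_p\bigl(1+O(\lambda_pp^{-1/2})\bigr)
\quad\text{if }p\nmid D(h_1,\dots,h_{l-1}).
$$
Moreover $|\hat g_p(a/p^j)|\le Cw_p\lambda_pp^{-j}$ for $j\ge1$ and
$p\nmid a$. This follows from the first bound in
Lemma~\ref{lem:densities}(iii) if $p>p_0$, and from the second if
$p\le p_0$. Hence $G_d(h)$ is a linear combination of the functions
$e^{2\pi iah/d}$, $(a,d)=1$, with coefficients of size at most
$\beta(d)/d$, where
$$
\beta(d)=\prod_{p|q,\ p\nmid d}g_{p,0}\prod_{p|d}Cw_p\lambda_p .
$$
Summing the geometric series gives $\sum_{h\in I}G_d(h)\ll\beta(d)\log d$
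for $d>1$, while $\sum_{h\in I}G_1=|I|G_1+O(\beta(1))$. Finally, for
fixed $0<\eta\le1/2$, Rankin's trick and \eqref{eq:product} give
$$
\sum_{d|q,\ d\le H^T}\beta(d)
\le H^{T\eta}\prod_{p|q}\bigl(g_{p,0}+O(w_p\lambda_pp^{-\eta})\bigr)
\ll H^{T\eta+\eps/3}\,W_l .
$$
Taking $\eta\le\eps/(3T)$ completes the proof.
\end{proof}

\begin{lem}\label{lem:convex}
Fix $K>0$ and $1\le l\le k-1$. Uniformly for convex
$Y\subset[-H,H]^l$,
$$
\Sigma_l(Y):=\sideset{}{^*}\sum_{(h_1,\dots,h_l)\in Y}\nu(\HH_l)
=W_l\bigl(\vol(Y)+O(H^{l-1+\eps})\bigr)+O(H^{-K}).
$$
\end{lem}

\begin{proof}
The case $l=1$ is Lemma~\ref{lem:interval}. For $l>1$, let $\ell(x)$ be
the length of the fibre of $Y$ over $x\in\R^{l-1}$. As $\ell$ is
concave on the projection of $Y$, the sets $Y_y=\{x:\ell(x)>y\}$,
$y\ge0$, are convex. Summing Lemma~\ref{lem:interval}, with a larger
$K$, over $h_1,\dots,h_{l-1}$ gives
$$
\Sigma_l(Y)=\frac1s\int_0^{2H}\Sigma_{l-1}(Y_y)\,dy
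+O(H^{l-1+\eps}W_l+H^{-K}).
$$
Since $\int_0^{2H}\vol(Y_y)\,dy=\vol(Y)$, the result follows by
induction.
\end{proof}

\subsection{Conclusion}
The theorem is trivial for bounded $s$, so let $s$ be large. Take $H$
to be a large constant multiple of $s$, and $K=2$. By
Lemma~\ref{lem:convex} with $r=0$ and $l=k-1$, the generic $\vh$
contribute $\vol(X)+O(s^{-1+\eps})$ to \eqref{eq:Rk}. Every other $\vh$
has $h_i-h_j\in\DD$ for some $i\ne j$, where $h_0=0$. If the closure of
$X$ avoids the walls, then $|h_i-h_j|\gg s$ on $sX$, and there are no
such $\vh$.

In general, given such an $\vh\in sX$, join $i$ and $j$ by an edge
whenever $h_i-h_j\in\DD$. This graph on $\{0,\dots,k-1\}$ has $l+1$
components, with $0\le l\le k-2$. Since $X$ is admissible, there is an
edge with $h_j-h_i=r>0$. Choose vertices $i_1,\dots,i_l$, one from each
component not containing this edge. The tuple
$(u_1,\dots,u_l)=(h_{i_1}-h_i,\dots,h_{i_l}-h_i)$ lies in $[-H,H]^l$
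and is generic for $r$. It determines $\vh$ up to $O(1)$ possibilities,
and by translation invariance
$$
\nu(\{0,h_1,\dots,h_{k-1}\})\le\nu(\{0,r,u_1,\dots,u_l\}).
$$
By Lemma~\ref{lem:convex}, which is not needed if $l=0$, these $\vh$
contribute
$$
\ll\sum_{r\in\DD,\ r>0}\ \sum_{l=0}^{k-2}
s\bigl(\nu(\{0,r\})s^{-l}H^l+H^{-2}\bigr)\ll\kappa_q+1/s .
$$
This proves \eqref{eq:upper}.

For \eqref{eq:lower}, keep among these $\vh$ only those for which
$h_1=r\in\DD$, $r>0$, and $(h_2,\dots,h_{k-1})$ is generic for $r$. The
region $r<h_2<\dots<h_{k-1}<s$ has volume $(s-r)^{k-2}/(k-2)!$. So by
Lemma~\ref{lem:convex} they contribute
$\kappa_q/(k-2)!+O(s^{-1+\eps})$. The discarded terms are nonnegative.
\qed

\section{Proof of Theorem~\ref{thm:exponent}}

\subsection{Lower bounds for the exponents}

\begin{lem}\label{lem:transfer}
Let $0<\theta\le1$, and suppose that
$N_2(r,p)\le p/s_p^{1+\theta}+O(\sqrt p)$ for all nonzero $r\in\DD$ and
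all large primes $p$ that are not permuting. Then $\theta^*(f)\ge\theta$
and $\theta(f)\ge\min(\theta,1/m)$. If only finitely many primes are
permuting, then $\theta(f)\ge\theta$.
\end{lem}

\begin{proof}
We have $N_2(r,q)/|\Sq|=\prod_{p|q}\nu_p(\{0,r\})/\nu_p$, and any fixed
finite set of primes may be ignored. For $p$ not permuting, the factor
is at most $\nu_p^{\theta}(1+O(p^{-1/2}))$. For $p$ permuting with
$p\,\|\,q$, it is $1=\nu_p$. For $p$ permuting with $p^2\,|\,q$,
\begin{equation}\label{eq:permuting}
\nu_p=1-\frac{|\BB_p|}p+O(p^{-2}),\quad
\frac{\nu_p(\{0,r\})}{\nu_p}
=1-\frac{|(\BB_p-r)\setminus\BB_p|}p+O(p^{-2}).
\end{equation}
For large $p$, reduction modulo a prime above $p$ is injective on
$\CC\cup(\CC+r)$. So the maximal progressions of difference $r$ in
$\BB_p$ have length at most $m$, and
$|(\BB_p-r)\setminus\BB_p|\ge|\BB_p|/m$. The factor is then at most
$\nu_p^{1/m}(1+O(p^{-2}))$. Now multiply over $p$ and use
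\eqref{eq:product}.
\end{proof}

Part (a) and the first assertion of (c) follow from this lemma and
Theorem~\ref{thm:local}. If $m=1$, then $\kappa_q=0$. If $f$ is Morse,
then $N_2(r,p)=p/s_p^2+O(\sqrt p)$ for $p\nmid r$ by \cite{GK}, and
$|\Sp|/p$ tends to a limit less than $1$ by \cite{BSD}. This proves
(b).

\subsection{Chebyshev polynomials}
Let $f=T_n$ with $n\ge4$ even, so that $\CC=\{\pm2\}$ and
$\DD=\{0,\pm4\}$. Let $p$ be large, and put $a=(n,p-1)$ and
$b=(n,p+1)$. The values of $f$ on $\fp$ are the numbers $t=w+w^{-1}$,
where $w$ is an $n$-th power either in $\fp^\times$ or in the subgroup
of order $p+1$ of $\mathbb F_{p^2}^\times$. These two families have
densities $1/(2a)$ and $1/(2b)$, up to $O(1/p)$. In both, $t+2$ is a
square, since $T_n+2=T_{n/2}^2$. Apart from $t=\pm2$, the number $t-2$
is a square in the first family and a nonsquare in the second. Hence
$$
\delta=\frac1{2a}+\frac1{2b}\le\frac12 .
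$$

Over $\kbar$, the splitting field of $T_n(x)-t$ is generated by a
solution of $z^n+z^{-n}=t$. It contains
$\sqrt{t\pm2}=z^{n/2}\pm z^{-n/2}$. Since $\br(J_0J_4)\subset\{-2\}$
and $\gamma_{-2}$ has order two on $U_0$, it follows that $J_0J_4$ is
the subgroup of index two fixing $\sqrt{t+2}$. So, given that $t+2$ is
a square, the events $t\in\Sp$ and $t+4\in\Sp$ are asymptotically
independent. Their conditional probabilities are $2\delta$ and $1/a$.
Therefore $\delta(4)=\delta/a$.

Put $\theta_n=\log2/\log(4n/(n+2))$. We claim that
$1/a\le\delta^{\theta_n}$. If $a\ge b$, then $1/a\le\delta$. If $a=2$,
the claim follows from $b\le n$, with equality when $p\equiv-1\bmod n$.
If $4\le a<b$, then $n\ge6$, so $\theta_n<2/3$, and
$\delta^{2/3}>(2a)^{-2/3}\ge1/a$.

By Lemma~\ref{lem:transfer}, $\theta(T_n)\ge\theta_n$. If $q$ is a
product of distinct large primes $p\equiv-1\bmod n$, then
$\kappa_q=s_q^{-\theta_n+o(1)}$ as $\omega(q)\to\infty$. So
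$\theta^*(T_n)\le\theta_n$, which completes the proof of (c).

\subsection{An example with exponent $1/3$}
The polynomial in (d) is $x^3\circ(1-2x^3)\circ(x^3+1)$. Its three
factors give rise to the critical values $0$, $1$ and $-1$
respectively, so $m=3$.

Every large prime $p\equiv2\bmod3$ is permuting, with
$\BB_p=\{-1,0,1\}$. By \eqref{eq:permuting}, if $p^2\,|\,q$ then
$$
\nu_p=1-3/p+O(p^{-2}),\qquad \nu_p(\{0,1\})/\nu_p=1-1/p+O(p^{-2}).
$$
Let $q$ be the product of $p^2$ over these primes up to $z$. As
$\sum1/p$ diverges, $s_q\to\infty$ with $z$, and
$\kappa_q\gg s_q^{-1/3}$. Hence $\theta(f)\le1/3$.

For large $p\equiv1\bmod3$, the group $\Gamma^a$ acts on $U_0$ through
a subgroup of the $3$-group $C_3\wr C_3\wr C_3$. On the quotients of
$U_0$ of sizes $3$, $9$ and $27$ respectively, the elements $\gamma_0$,
$\gamma_1$ and $\gamma_{-1}$ act as a single $3$-cycle, and each acts
trivially on the smaller quotients. So they generate the abelianization
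$C_3^3$ of the wreath product, and hence the whole of it. Thus $\delta$
is obtained by applying $y\mapsto(1-(1-y)^3)/3$ three times to $1$,
which gives $\delta=0.183\ldots<3^{-3/2}$. Since $\iota_0=2/3$,
Lemma~\ref{lem:heavy} gives $\delta(h)\le3\delta^2\le\delta^{4/3}$ for
$h\ne0$. By Lemma~\ref{lem:transfer}, $\theta(f)\ge1/3$. \qed

\end{document}
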